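# Regular Solutions of Language Inequalities That Cannot Be Computed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the language inequality $XK\subseteq LX$, where $K$ and $L$ are given and $X$ is unknown. Kunc used a well-quasiorder to prove that its greatest solution is regular whenever $L$ is regular. Whether an automaton for this solution can be computed has remained open, even for finite $K$ and $L$. We show that it cannot. We give an explicit language $K$ of two binary words for which it is undecidable, given a finite language $L$, whether the inequality has a nonempty solution. It is also undecidable whether it has a finite nonempty solution and, when $K\subseteq L$, whether its greatest solution is $L^*$. The size of the smallest automaton for the greatest solution admits no computable bound. Finally, two words are necessary: if $K$ is a singleton and $L$ is finite, the greatest solution can be computed.

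## 1 Introduction

Finding the maximal solutions of a system of language inequalities is a classical problem that goes back to Conway [4] (see [9] for a survey). One of the simplest inequalities with an unknown on both sides is

$$XK\subseteq LX. \tag{1}$$

Its solutions are closed under union, so there is a greatest one, which we denote by $\mathrm{Sol}(K,L)$.

Kunc [6] proved that $\mathrm{Sol}(K,L)$ is regular for every regular $L$ and arbitrary $K$. Small changes to (1) destroy this property. The greatest solution need not be recursively enumerable for a system of two such inequalities [7], or for the equation $XL=LX$ with $L$ finite [8].

The regularity proof rests on Kruskal's tree theorem and does not produce an automaton. This leaves the question of whether $\mathrm{Sol}(K,L)$ can be computed from regular, or at least finite, languages $K$ and $L$. Ly and Wu [10] gave algorithms for two classes of regular instances. The first is defined by a condition on the relative growth of $K$ and $L$, which holds, for example, when both are finite and every word of $L$ is shorter than every word of $K$. In the second, $L$ is a code with finite decoding delay. To our knowledge, the general question has been open since [6].

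We answer it negatively. Let $\sigma=(bab)(ba^2b)\cdots(ba^{50}b)$ and

$$K_\star\triangleq\{\,ba^{51}b\,\sigma,\ \ ba^{52}b\,\sigma\,\}.$$

From a two-counter machine $M$ we compute a finite language $L_M\subseteq\{a,b\}^*$ such that:

1. if $M$ halts, then $XK_\star\subseteq L_MX$ has a finite nonempty solution;
2. if $M$ does not halt, then its only solution is $\varnothing$.

Hence no algorithm turns $L$ into an automaton for $\mathrm{Sol}(K_\star,L)$.

Following Kunc, one may read (1) as a game on a queue. In each turn an attacker appends a word of $K$, and a defender must remove a prefix that belongs to $L$. The greatest solution consists of the queues from which the defender can play forever. In our construction the length of the queue has two roles: it is a counter that must stay nonnegative, and it limits how far ahead the defender can see. The attacker writes alleged computations of $M$, and the defender is paid for exposing errors in them. On an error-free computation she must either pay a fee or temporarily borrow an amount proportional to its number of steps. A finite initial queue is therefore sufficient exactly when error-free computations have bounded length.

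Exposing errors by means of a single weight is a known technique [1, 2, 5]. Section 5.4 describes what we take from it and what has to be changed.

**Structure of the Article.** Section 2 fixes notation and collects the known facts that we use. Section 3 encodes finite-state systems with a queue as inequalities, and Section 4 simulates weighted automata by such systems. Section 5 builds a weighted automaton from a counter machine. The undecidability results follow in Section 6. Section 7 treats singletons $K$, and Section 8 lists some remaining questions.

## 2 Background

### 2.1 Languages and Fixpoints

We write $\Sigma^*$ and $\Sigma^\omega$ for the sets of finite and infinite words over a finite alphabet $\Sigma$, and $\epsilon$ for the empty word. For languages $X,Y\subseteq\Sigma^*$, the complement of $X$ is $X^c$ and the right quotient is $XY^{-1}\triangleq\{w\mid \exists y\in Y,\ wy\in X\}$. Words are identified with singleton languages.

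**Theorem 2.1 (Kunc [6]).** *If $L\subseteq\Sigma^*$ is regular and $K\subseteq\Sigma^*$ is arbitrary, then $\mathrm{Sol}(K,L)$ is regular.*

Consider the monotonic function

$$\Phi(X)\triangleq\{w\mid wK\subseteq LX\}=\big((LX)^cK^{-1}\big)^c.$$

A language $X$ solves (1) iff $X\subseteq\Phi(X)$, so $\mathrm{Sol}(K,L)$ is the greatest fixpoint of $\Phi$. Since a word has finitely many prefixes, $\Phi$ preserves intersections of descending chains. Therefore

$$\mathrm{Sol}(K,L)=\textstyle\bigcap_{j\in\mathbb N}\Phi^j(\Sigma^*). \tag{2}$$

**Example 2.2.** Let $K=\{a\}$ and $L=\{aa\}$. Every turn shortens the queue, so $\mathrm{Sol}(K,L)=\varnothing$. However, $a^i\in\Phi^j(\Sigma^*)$ iff $i\geq j$, so the iterates in (2) never stabilize. ◇

Theorem 2.1 and (2) immediately give the following upper bounds.

**Lemma 2.3.** *Given regular languages $K,L$ and a context-free language $C$, the inclusion $C\subseteq\mathrm{Sol}(K,L)$ is decidable. In particular, membership in $\mathrm{Sol}(K,L)$ is decidable and its nonemptiness is semidecidable.*

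*Proof.* By Theorem 2.1, the inclusion holds iff some regular $R$ satisfies $C\subseteq R$ and $RK\subseteq LR$. By (2), it fails iff $C\not\subseteq\Phi^j(\Sigma^*)$ for some $j$. Each $\Phi^j(\Sigma^*)$ is effectively regular, and inclusion of a context-free language in a regular one is decidable. Thus we can search for $R$ and $j$ in parallel. ∎

### 2.2 Counter Machines

Let $O\triangleq\{\mathsf{inc}_i,\mathsf{dec}_i,\mathsf{zero}_i\mid i=1,2\}$. A *two-counter machine* $M$ has states $0,\dots,m$ and a set of instructions $(p,o,q)$, where $p,q$ are states and $o\in O$. The operation $\mathsf{inc}_i$ increments counter $i$. The operation $\mathsf{dec}_i$ is enabled when counter $i$ is positive, and decrements it. The operation $\mathsf{zero}_i$ is enabled when counter $i$ is zero, and leaves it unchanged.

We assume that at most one instruction is enabled in each configuration. The machine starts in state $0$ with both counters zero, and it *halts* if its maximal computation is finite. Halting is $\Sigma^0_1$-complete [11].

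## 3 Buffer Systems as Language Inequalities

The inequality (1) has a single unknown and no control state. We show that a control state for the defender can be stored in the place where she last cut the attacker's words.

**Definition 3.1 (Buffer System).** A *buffer system* $\mathcal B=\langle n,T\rangle$ has states $0,\dots,n$ and a finite set $T$ of transitions $(p,v,q)$, where $v\in\{0,1\}^*$ and $p<q$ whenever $v=\epsilon$. A *position* is a pair $(p,x)$ of a state and a *buffer* $x\in\{0,1\}^*$. For a bit $c$, there is a *step* $(p,x)\xrightarrow{c}(q,y)$ if $xc=vy$ for some $(p,v,q)\in T$.

A set $J$ of positions is an *invariant* if for every $\pi\in J$ and every bit $c$ there is $\pi'\in J$ with $\pi\xrightarrow{c}\pi'$.

Let $\Sigma=\{a,b\}$ and define the *codewords*

$$s_i\triangleq ba^ib\quad(1\leq i\leq n),\qquad t_0\triangleq ba^{n+1}b,\qquad t_1\triangleq ba^{n+2}b.$$

No codeword is a prefix or a suffix of another. In a product of codewords, the factor $ba$ occurs only at the beginning of a codeword.

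Put $\sigma_p\triangleq s_{p+1}\cdots s_n$, so that $\sigma_n=\epsilon$. Let $\kappa\colon\{0,1\}^*\to\Sigma^*$ be the morphism given by $\kappa(c)\triangleq t_c\sigma_0$. We encode positions by

$$\mathrm{enc}(p,x)\triangleq\sigma_p\,\kappa(x).$$

For $(p,v,q)\in T$, the word $\sigma_q$ is a proper suffix of $\sigma_p\kappa(v)$. Indeed, either $v=\epsilon$ and $p<q$, or $\kappa(v)$ ends with some $t_c\sigma_0$. Hence there is a unique nonempty product of codewords $\lambda(p,v,q)$ with

$$\lambda(p,v,q)\,\sigma_q=\sigma_p\,\kappa(v). \tag{3}$$

We define

$$K_n\triangleq\{\kappa(0),\kappa(1)\},\qquad L_{\mathcal B}\triangleq\{\lambda(p,v,q)\mid(p,v,q)\in T\}.$$

The language $K_n$ depends only on the number of states, and $K_\star=K_{50}$.

**Example 3.2.** Let $n=1$, and let $T$ consist of $(0,\epsilon,1)$ and the four transitions $(1,cc',0)$ with $c,c'\in\{0,1\}$. Then $K_1=\{t_0s_1,t_1s_1\}$, while $L_{\mathcal B}$ consists of $s_1$ and the four words $t_cs_1t_{c'}$. The invariant $\{(0,\epsilon),(1,0),(1,1)\}$ is encoded by the solution $\{s_1,t_0s_1,t_1s_1\}$. ◇

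**Lemma 3.3.** *Let $\pi$ be a position, $c$ a bit and $w\in\Sigma^*$. Then $\mathrm{enc}(\pi)\kappa(c)\in L_{\mathcal B}\,w$ iff $w=\mathrm{enc}(\pi')$ for some $\pi'$ with $\pi\xrightarrow{c}\pi'$.*

*Proof.* Let $\pi=(p,x)$. If $(p,v,q)\in T$ and $xc=vy$, then (3) gives

$$\mathrm{enc}(p,x)\,\kappa(c)=\sigma_p\kappa(v)\kappa(y)=\lambda(p,v,q)\,\mathrm{enc}(q,y). \tag{4}$$

This proves the implication from right to left.

Conversely, let $\sigma_p\kappa(xc)=\lambda(p',v,q)\,w$ with $(p',v,q)\in T$. No codeword is a prefix of another, so the sequence of codewords of $\lambda(p',v,q)$ is a prefix of that of $\sigma_p\kappa(xc)$.

The first codeword of $\lambda(p',v,q)$ is $s_{p'+1}$ if $p'<n$, and is $t_0$ or $t_1$ if $p'=n$. The same holds for $\sigma_p\kappa(xc)$ with $p$ in place of $p'$. Hence $p'=p$.

The subscripts of the codewords $t_0,t_1$ spell $v$ in $\lambda(p,v,q)$, and they spell $xc$ in $\sigma_p\kappa(xc)$. Hence $xc=vy$ for some $y$, and (4) yields $w=\mathrm{enc}(q,y)$. ∎

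A solution may contain words that do not encode positions. The next lemma shows that such words eventually lead to encodings.

**Lemma 3.4.** *If $XK_n\subseteq L_{\mathcal B}X$ and $w\in X$, then there are a state $p$ and integers $0\leq i\leq j$ such that*

$$\mathrm{enc}(p,0^i)\in X\qquad\text{and}\qquad w\,\kappa(0)^j\in L_{\mathcal B}^{\,j}\,\mathrm{enc}(p,0^i).$$

*Proof.* Put $u=\kappa(0)$ and $w_0=w$. Since $X$ is a solution, we can successively choose $v_{l+1}\in L_{\mathcal B}$ and $w_{l+1}\in X$ with $w_lu=v_{l+1}w_{l+1}$. Then $wu^j=v_1\cdots v_jw_j$ for every $j$.

Take $j=|w|$. All the $v_l$ are nonempty, so $w_j$ is a suffix of $u^j$. The suffix $w_ju$ of $u^{j+1}$ begins with $v_{j+1}$, hence with $ba$, so it starts at the beginning of a codeword. Thus $w_j$ is a suffix of $(t_0s_1\cdots s_n)^j$ made of whole codewords. Every such suffix has the form $\sigma_pu^i=\mathrm{enc}(p,0^i)$ with $i\leq j$. ∎

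**Theorem 3.5.** *Let $\mathcal B=\langle n,T\rangle$ be a buffer system.*

*(a) If $J$ is an invariant, then $\mathrm{enc}(J)$ is a solution of $XK_n\subseteq L_{\mathcal B}X$.*

*(b) If $X$ is a solution, then $\{\pi\mid\mathrm{enc}(\pi)\in X\}$ is an invariant, and it is nonempty whenever $X$ is nonempty.*

*Proof.* Part (a) and the invariance in (b) follow from the two directions of Lemma 3.3. Nonemptiness follows from Lemma 3.4. ∎

## 4 Weighted Automata as Buffer Systems

Let $\Gamma$ be an alphabet with at most $16$ letters, and fix a surjection $h\colon\{0,1\}^4\to\Gamma$. We apply $h$ blockwise to infinite bit sequences and to bit words whose length is divisible by $4$.

A *weighted automaton* $\mathcal A$ has a finite set of states and a finite set of transitions $p\xrightarrow{v\,:\,k}q$, each with a nonempty *label* $v\in\Gamma^*$ and a *weight* $k\in\mathbb Z$. It is *admissible* if every transition satisfies

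$$1\leq 4|v|+k\leq5. \tag{5}$$

A *run* on $\xi\in\Gamma^\omega$ is an infinite path, starting in any state, whose labels concatenate to $\xi$. Its *levels* are the total weights of its finite prefixes.

**Definition 4.1.** A word $\xi\in\Gamma^\omega$ is *hostile* for $\mathcal A$ if the levels of every run on every suffix of $\xi$ are unbounded below.

**Definition 4.2.** The automaton $\mathcal A$ is *controllable* if there are an integer $D$ bounding the lengths of all labels, a state $q_0$, and for each $\xi\in\Gamma^\omega$ a run $\rho(\xi)$ on $\xi$ from $q_0$, such that:

(a) all levels of $\rho(\xi)$ lie in $[-D,D]$;

(b) if $\rho(\xi)$ and $\rho(\xi')$ share their first $j$ transitions, these read $l$ letters, and $\xi,\xi'$ agree on their first $l+D$ letters, then the two runs share their first $j+1$ transitions.

Condition (b) says that the run can be chosen with a lookahead of $D$ letters.

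Given an admissible $\mathcal A$, we define a buffer system $\mathcal B(\mathcal A)$. Its states are the pairs $(q,j)$, where $q$ is a state of $\mathcal A$ and $0\leq j\leq4$. They are numbered so that $(q,j)$ precedes $(q,j-1)$. Its transitions are:

- $\big((p,0),\,x,\,(q,4|v|+k-1)\big)$, for each transition $p\xrightarrow{v\,:\,k}q$ and each $x$ with $h(x)=v$;
- $\big((q,j),\,\epsilon,\,(q,j-1)\big)$, for each $q$ and $1\leq j\leq4$.

Thus a transition $p\xrightarrow{v\,:\,k}q$ is simulated by $4|v|+k$ steps leading from $(p,0)$ to $(q,0)$. Each step appends one bit. The first removes $4|v|$ bits and the others remove none. Altogether, *the length of the buffer changes by exactly $k$.*

**Theorem 4.3.** *Let $\mathcal A$ be an admissible weighted automaton.*

*(a) If $\mathcal A$ has a hostile word, then the only invariant of $\mathcal B(\mathcal A)$ is $\varnothing$.*

*(b) If $\mathcal A$ is controllable, then $\mathcal B(\mathcal A)$ has a finite nonempty invariant.*

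*Proof.* (a) Let $\xi$ be hostile, and suppose that $J$ is a nonempty invariant. A state $(q,j)$ with $j>0$ has only the transition to $(q,j-1)$, so $J$ contains a position of the form $((p,0),x)$. Choose a bit word $x'$ such that $4$ divides $|xx'|$, and a bit sequence $\eta$ with $h(\eta)=\xi$.

By invariance, supplying the bits of $x'\eta$ produces an infinite sequence of steps from $((p,0),x)$. Cut this sequence at its visits to states of the form $(q,0)$. The pieces simulate the transitions of a run of $\mathcal A$ on $h(xx')\xi$. Each level of this run is a buffer length minus $|x|$, and is therefore at least $-|x|$. Deleting finitely many initial transitions gives a run on a suffix of $\xi$ whose levels are bounded below. This contradicts hostility.

(b) Let $D$, $q_0$ and $\rho$ be as in Definition 4.2. For $\eta\in\{0,1\}^\omega$, put $\xi=h(0^{5D}\eta)$. We start in $((q_0,0),0^{5D})$, supply the bits of $\eta$, and simulate the transitions of $\rho(\xi)$ in order.

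Suppose that the transitions simulated so far read $l$ letters and reach level $E$. Then the first $4l$ bits of $0^{5D}\eta$ have been removed, and the buffer has length $5D+E\geq4D$. It therefore begins with an encoding of the next $D$ letters of $\xi$. In particular, it begins with an encoding of the next label, so the simulation can continue. Moreover, by Definition 4.2(b) and induction, the next transition is determined by the bits supplied so far.

Consequently, the position $\pi_t(\eta)$ reached after $t$ steps is defined for all $t$ and depends only on the first $t$ bits of $\eta$. Let

$$J\triangleq\{\pi_t(\eta)\mid t\in\mathbb N,\ \eta\in\{0,1\}^\omega\}.$$

Given $\pi_t(\eta)$ and a bit $c$, choose $\eta'$ that begins with the first $t$ bits of $\eta$ followed by $c$. Then $\pi_t(\eta)=\pi_t(\eta')\xrightarrow{c}\pi_{t+1}(\eta')$, so $J$ is a nonempty invariant. By (5), every buffer in $J$ has length at most $6D+5$, so $J$ is finite. ∎

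## 5 Counter Machines as Weighted Automata

Fix a two-counter machine $M$ with states $0,\dots,m$. We construct an admissible automaton $\mathcal A_M$ with ten states that is controllable if $M$ halts and has a hostile word otherwise.

### 5.1 Computations as Words

Let $\Gamma_0\triangleq O\cup\{\bullet,\mathsf r\}$ and $\Gamma\triangleq\Gamma_0\cup\{\#\}$, so that $|\Gamma|=9$. The word $\bullet^p$ will represent state $p$, and the letter $\mathsf r$ will repay one borrowed unit.

We define three additive maps $e_0,e_1,e_2\colon\Gamma_0^*\to\mathbb Z$ by their nonzero values on letters:

$$e_0(o)=1\ \ (o\in O),\qquad e_0(\mathsf r)=-1,$$

$$e_i(\mathsf{inc}_i)=1,\qquad e_i(\mathsf{dec}_i)=-1\qquad(i=1,2).$$

The control flow of $M$ is described by a finite set $\mathcal P$ of forbidden prefixes and a finite set $\mathcal F$ of forbidden factors:

$$
\begin{aligned}
\mathcal P\triangleq{}&\Gamma_0^2\setminus\mathsf{zero}_1O,\\
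\mathcal F\triangleq{}&\{\bullet^{m+1}\}\ \cup\ \mathsf r\,(O\cup\{\bullet\})\ \cup\\
&\{\,o\bullet^po'\bullet^qo''\mid o,o',o''\in O,\ \ 0\leq p,q\leq m,\ \ (p,o',q)\text{ is not an instruction}\,\}.
\end{aligned}
$$

**Definition 5.1.** A word $u\in\Gamma_0^*$ is *faulty* if at least one of the following holds:

- (F1) $u$ has a prefix $\alpha$ with $e_i(\alpha)<0$, for some $i\in\{0,1,2\}$;
- (F2) $u$ has a prefix $\alpha\,\mathsf{zero}_i$ with $e_i(\alpha)>0$, for some $i\in\{1,2\}$;
- (F3) $u$ has a prefix in $\mathcal P$ or a factor in $\mathcal F$.

Otherwise $u$ is *correct*.

**Lemma 5.2.**

*(a) If $M$ halts, then there are finitely many correct words.*

*(b) If $M$ does not halt, then for every $j\geq1$ there is a correct word $u_j$ such that $e_0(u_j)=0$ and $e_0(\alpha)\geq j$ for some prefix $\alpha$ of $u_j$.*

*Proof.* (a) Suppose that $M$ halts after $H$ instructions, and let $u$ be correct with $|u|\geq2$. Since (F3) fails, we have

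$$u=o_0\bullet^{p_0}o_1\bullet^{p_1}\cdots o_j\bullet^{p_j}\mathsf r^{\,k},$$

where $j\geq1$, $o_0=\mathsf{zero}_1$, $p_0=0$, all $o_l\in O$ and all $p_l\leq m$. For $1\leq l<j$, the factor $o_{l-1}\bullet^{p_{l-1}}o_l\bullet^{p_l}o_{l+1}$ is not in $\mathcal F$, so $(p_{l-1},o_l,p_l)$ is an instruction.

Since (F1) and (F2) fail, these $j-1$ instructions can be executed in order from the initial configuration. Hence $j\leq H+1$. The failure of (F1) for $i=0$ gives $k\leq j+1$. Therefore $|u|\leq(H+2)(m+2)$.

(b) Let $(p_{l-1},o_l,p_l)$ be the $l$-th instruction executed by $M$, where $p_0=0$. Put

$$u_j\triangleq\mathsf{zero}_1\,o_1\bullet^{p_1}\cdots o_j\bullet^{p_j}\,\mathsf r^{\,j+1}.$$

This word has no forbidden prefix or factor. Along its prefixes, $e_1$ and $e_2$ are the actual counter values, while $e_0$ rises to $j+1$ and then returns to $0$. Thus $u_j$ has the required properties. ∎

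### 5.2 The Automaton

The ten states of $\mathcal A_M$ are $\mathsf{start}$, $\mathsf{borrow}$, $\mathsf{idle}$, $\mathsf{gain}$, and $\mathsf{pos}_i$, $\mathsf{neg}_i$ for $i\in\{0,1,2\}$. Its transitions are listed below. The letter $g$ ranges over $\Gamma$, the letter $\gamma$ ranges over $\Gamma_0$, and $i$ ranges over $\{0,1,2\}$ unless stated otherwise. A row with several targets stands for one transition to each of them.

| Source | Label | Weight | Targets |
|---|---|---|---|
| $\mathsf{start}$ | $g$ | $0$ | $\mathsf{borrow}$ |
| $\mathsf{start}$ | $g$ | $-1$ | $\mathsf{idle},\ \mathsf{pos}_i,\ \mathsf{neg}_i$ |
| $\mathsf{borrow}$ | $\gamma$ | $-e_0(\gamma)$ | $\mathsf{borrow}$ |
| $\mathsf{pos}_i$ | $\gamma$ | $e_i(\gamma)$ | $\mathsf{pos}_i$ |
| $\mathsf{pos}_i\ \ (i=1,2)$ | $\mathsf{zero}_i$ | $0$ | $\mathsf{idle}$ |
| $\mathsf{neg}_i$ | $\gamma$ | $-e_i(\gamma)$ | $\mathsf{neg}_i,\ \mathsf{idle}$ |
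| $\mathsf{idle}$ | $\gamma$ | $0$ | $\mathsf{idle}$ |
| $\mathsf{borrow},\ \mathsf{pos}_0,\ \mathsf{idle}$ | $\#$ | $0$ | $\mathsf{start}$ |
| $\mathsf{gain}$ | $\gamma$ | $+1$ | $\mathsf{gain},\ \mathsf{idle}$ |
| $\mathsf{start}$ | $gf\ \ (f\in\mathcal P)$ | $-11$ | $\mathsf{gain}$ |
| $\mathsf{idle}$ | $f\ \ (f\in\mathcal F)$ | $1-4\lvert f\rvert$ | $\mathsf{gain}$ |

The quantity $4|v|+k$ equals $1$ in the last two rows and lies in $\{3,4,5\}$ in the others, so $\mathcal A_M$ is admissible. Only the last row depends on $M$.

A *round* is a word $gu\#$ with *header* $g\in\Gamma$ and *body* $u\in\Gamma_0^*$. We also allow an infinite round $gu$ with body $u\in\Gamma_0^\omega$. Every word of $\Gamma^\omega$ factorizes uniquely, either into infinitely many finite rounds or into finitely many finite rounds followed by an infinite one.

### 5.3 Correctness of the Construction

**Lemma 5.3.** *If $M$ does not halt, then $\mathcal A_M$ has a hostile word.*

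*Proof.* Take the words $u_j$ of Lemma 5.2(b) and put

$$\xi\triangleq(\bullet\,u_1\#)(\bullet\,u_2\#)(\bullet\,u_3\#)\cdots.$$

Consider a run on a suffix of $\xi$. The state $\mathsf{start}$ is entered only by transitions labelled $\#$, and $\xi$ has no factor $\#\#$. Hence, except possibly in the first transition, $\#$ is never read from $\mathsf{start}$. Every other transition that reads $\#$ leads to $\mathsf{start}$. A tail of the run therefore splits into paths from $\mathsf{start}$ to $\mathsf{start}$ that read the rounds $\bullet\,u_j\#$, for all sufficiently large $j$.

Consider the path that reads $\bullet\,u_j\#$. Since $u_j$ is correct, this path uses neither of the last two rows of the table, and so it avoids $\mathsf{gain}$. It is of one of the following two kinds.

(i) Its first transition enters $\mathsf{borrow}$. Then its total weight is $-e_0(u_j)=0$, and one of its prefixes has weight at most $-j$.

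(ii) Its first transition has weight $-1$. The weight of the remaining transitions depends on the state entered:

- for $\mathsf{idle}$ it is $0$;
- for $\mathsf{pos}_0$ it is $e_0(u_j)=0$;
- for $\mathsf{pos}_i$ with $i\in\{1,2\}$ it is $e_i(\alpha)$, where $\alpha\,\mathsf{zero}_i$ is a prefix of $u_j$;
- for $\mathsf{neg}_i$ it is $-e_i(\alpha)$, where $\alpha$ is a prefix of $u_j$.

The last two quantities are nonpositive because $u_j$ is correct. So a path of kind (ii) has total weight at most $-1$.

Along the tail, the levels at the ends of rounds are thus nonincreasing. If kind (ii) occurs infinitely often, they tend to $-\infty$. Otherwise they are eventually equal to a constant $E$, and for all large $j$ the run reaches a level at most $E-j$ during round $j$. In both cases its levels are unbounded below. ∎

**Lemma 5.4.** *If $M$ halts, then $\mathcal A_M$ is controllable.*

*Proof.* By Lemma 5.2(a), there is $N$ such that every word of $\Gamma_0^N$ is faulty. Let $\ell\geq3$ bound the lengths of all labels, so that every weight has absolute value at most $4\ell$. Put

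$$R\triangleq N+4\ell,\qquad W\triangleq4\ell(R+1).$$

We define $\rho(\xi)$ round by round, beginning each round in $\mathsf{start}$. We maintain that the level $E$ at the beginning of a round is nonnegative. Let $u$ be the body of the current round.

*Case 1: $E>0$.* Enter $\mathsf{idle}$ and stay there throughout the body. The weight of the round is $-1$.

*Case 2: $E=0$ and $|u|<R$.* If $e_0(u)\leq0$, read the body in $\mathsf{borrow}$, for a total weight of $-e_0(u)\geq0$. Otherwise read it in $\mathsf{pos}_0$, for a total weight of $e_0(u)-1\geq0$.

*Case 3: $E=0$ and $u$ is infinite or $|u|\geq R$.* The prefix of $u$ of length $N$ is faulty. Select one of its faults by a fixed rule that depends only on this prefix.

- For (F1), enter $\mathsf{neg}_i$ and read the nonempty word $\alpha$, moving to $\mathsf{idle}$ on its last letter. The weight so far is $-1-e_i(\alpha)\geq0$.
- For (F2), enter $\mathsf{pos}_i$, read $\alpha$, and move to $\mathsf{idle}$ on $\mathsf{zero}_i$. The weight so far is $-1+e_i(\alpha)\geq0$.
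- For (F3), first reach $\mathsf{gain}$. A prefix in $\mathcal P$ allows this directly, with weight $-11$. For a factor $f\in\mathcal F$, enter $\mathsf{idle}$, wait for $f$ and take the transition labelled $f$, with total weight $-4|f|$. Either way the weight so far is at least $-4\ell$, and at most $N$ letters of $u$ have been read. The next $4\ell$ letters therefore belong to $u$. Read them with weight $+1$ each, moving to $\mathsf{idle}$ on the last one. The weight so far is then nonnegative.

In all three subcases, stay in $\mathsf{idle}$ for the rest of the body.

In every case the final $\#$, if there is one, leads back to $\mathsf{start}$ at a nonnegative level. Hence $\rho(\xi)$ is well defined.

Transitions of nonzero weight occur only within the first $R+1$ letters of a round. So during a round the level differs from its initial value by at most $W$. Since a positive initial level decreases by one, induction shows that every round begins at a level in $[0,W]$. All levels of $\rho(\xi)$ therefore lie in $[-W,2W]$.

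Finally, the choice of a case and of a fault depends only on $E$ and on the $R+1$ letters of $\xi$ that begin at the header. Once this choice is made, each transition is determined by the part of the round already read and the next $\ell$ letters. Both conditions of Definition 4.2 thus hold with $D=2W$. ∎

### 5.4 Relationship to One-Counter Nets

Weights were used to detect incorrect counter operations by Degorre et al. [5], for energy and mean-payoff games with imperfect information, and by Almagor, Boker and Kupferman [2], for weighted automata. The closest construction to ours is that of Almagor, Boker, Hofman and Totzke [1]. They prove that it is undecidable whether a one-counter net becomes universal for some initial counter value. The division of the input into segments, the two kinds of counter checkers, and the use of a large initial value to pay for short segments all appear in their proof.

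Our setting imposes three further requirements.

First, in [1] a single short or malformed segment secures acceptance of the whole word. We cannot have a state that is safe forever, because a solution of (1) could simply start there. This is why loans are repaid by the letters $\mathsf r$ and every finite round returns to $\mathsf{start}$.

Second, the run must be chosen with bounded lookahead, even if a round never ends.

Third, fixing $K$ requires the number of states to be independent of $M$. For this reason the control flow is checked by long labels, whose cost is recovered in $\mathsf{gain}$.

## 6 Undecidability Results

The system $\mathcal B(\mathcal A_M)$ has the fifty states $0,\dots,49$. Let $\mathcal B_M$ be obtained from it by adding a state $50$ without transitions, which will be used in Theorem 6.3. This addition does not change the invariants. Put $L_M\triangleq L_{\mathcal B_M}$, and recall that $K_\star=K_{50}$.

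**Theorem 6.1.** *The finite language $L_M\subseteq\{a,b\}^*$ is computable from $M$, and the following hold.*

*(a) If $M$ halts, then $XK_\star\subseteq L_MX$ has a finite nonempty solution.*

*(b) If $M$ does not halt, then $\mathrm{Sol}(K_\star,L_M)=\varnothing$.*

*Proof.* The definitions of $\mathcal A_M$, $\mathcal B_M$ and $L_M$ are effective.

If $M$ halts, then $\mathcal B_M$ has a finite nonempty invariant by Lemma 5.4 and Theorem 4.3(b). Its encoding is a solution by Theorem 3.5(a).

If $M$ does not halt, then $\mathcal B_M$ has no nonempty invariant by Lemma 5.3 and Theorem 4.3(a). By Theorem 3.5(b), there is no nonempty solution. ∎

**Corollary 6.2.** *Let $L$ range over the finite subsets of $\{a,b\}^*$, given as lists of words.*

*(a) Deciding whether $\mathrm{Sol}(K_\star,L)\neq\varnothing$ is $\Sigma_1^0$-complete. So is deciding whether $XK_\star\subseteq LX$ has a finite nonempty solution.*

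*(b) No algorithm computes from $L$ a finite automaton for $\mathrm{Sol}(K_\star,L)$.*

*(c) For nonempty $\mathrm{Sol}(K_\star,L)$, neither the length of its shortest word nor the number of states of its smallest nondeterministic automaton is bounded by a computable function of the size of $L$.*

*Proof.* (a) Both problems are $\Sigma^0_1$-hard by Theorem 6.1. The first is semidecidable by Lemma 2.3, and the second by enumerating finite languages.

(b) Emptiness of finite automata is decidable, so such an algorithm would contradict (a).

(c) Membership in $\mathrm{Sol}(K_\star,L)$ is decidable by Lemma 2.3. A computable bound on the length of a shortest word would therefore decide nonemptiness, contradicting (a). A bound on the number of states would give such a bound, because an automaton with $k$ states and a nonempty language accepts a word shorter than $k$. ∎

If $K\subseteq L$, then $L^*K\subseteq LL^*$, so $L^*$ is always a solution. Even in this case, one cannot decide whether there is a larger one.

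**Theorem 6.3.** *Given a finite language $L$ with $K_\star\subseteq L\subseteq\{a,b\}^*$, it is undecidable whether $\mathrm{Sol}(K_\star,L)=L^*$.*

*Proof.* Let $\mathcal B'$ be $\mathcal B_M$ with the additional transitions $(50,c,50)$ for $c\in\{0,1\}$. Since $\sigma_{50}=\epsilon$, the associated language is $L\triangleq L_{\mathcal B'}=L_M\cup K_\star$. We show that $\mathrm{Sol}(K_\star,L)=L^*$ iff $M$ does not halt.

The last codeword of $\lambda(p,v,q)$ is $s_q$ if $q>0$, and is $t_0$ or $t_1$ if $q=0$. No codeword is a suffix of another. Hence, if a product of words of $L$ ends with $s_{50}$, then its last factor is $\kappa(0)$ or $\kappa(1)$. Neither of these two words is a suffix of the other, and both are longer than every $\sigma_p$. It follows that

$$y\,\kappa(c)\in L^*\ \Rightarrow\ y\in L^*,\qquad\text{and}\qquad\sigma_p\notin L^*\ \text{ for } p<50. \tag{6}$$

Suppose that $M$ halts. The nonempty invariant of $\mathcal B_M$ from the proof of Theorem 6.1 is also an invariant of $\mathcal B'$. Thus $\mathrm{Sol}(K_\star,L)$ contains some $\sigma_p\kappa(x)$ with $p<50$. By (6), this word is not in $L^*$.

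Suppose that $M$ does not halt, and let $w\in\mathrm{Sol}(K_\star,L)$. By Theorem 3.5(b), the positions whose encodings lie in $\mathrm{Sol}(K_\star,L)$ form an invariant $J$ of $\mathcal B'$. No transition leads from another state to state $50$. So the positions of $J$ with state less than $50$ form an invariant of $\mathcal B_M$, which must be empty. Lemma 3.4, applied to $\mathcal B'$, therefore gives $i\leq j$ with

$$w\,\kappa(0)^j\in L^j\,\mathrm{enc}(50,0^i)=L^j\,\kappa(0)^i.$$

Hence $w\,\kappa(0)^{j-i}\in L^*$, and (6) yields $w\in L^*$. ∎

## 7 The Case of a Single Word

The language $K_\star$ has as few words as possible. If $K=\varnothing$, every language is a solution. If $K$ is a singleton, the attacker has no choice, and the problem reduces to finding paths with bounded-below weight in a finite graph. The cycle argument used below is standard for such problems (see, e.g., [3]).

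**Theorem 7.1.** *Given a word $u\in\Sigma^*$ and a finite language $L\subseteq\Sigma^*$, one can compute a finite automaton for $\mathrm{Sol}(\{u\},L)$.*

*Proof.* If $\epsilon\in L$, the greatest solution is $\Sigma^*$. If $\epsilon\notin L$ and either $L=\varnothing$ or $u=\epsilon$, it is $\varnothing$. In the remaining case, let $d=|u|$, let $\ell$ be the maximal length of a word of $L$, and let $z_k$ be the prefix of $u^\omega$ of length $k$.

A word $w$ belongs to $\mathrm{Sol}(\{u\},L)$ iff there is a factorization

$$wu^\omega=v_1v_2\cdots\quad\text{with }v_t\in L\text{ and }|v_1\cdots v_t|\leq|w|+td\text{ for all }t\geq1. \tag{7}$$

Indeed, repeated use of the inequality produces such a factorization. Conversely, given (7), the words $w_t$ defined by $wu^t=v_1\cdots v_tw_t$ form a solution that contains $w_0=w$.

Consider the graph with vertex set $\mathbb Z/d\mathbb Z$ that has an edge from $i$ to $i+|v|$, of weight $d-|v|$, whenever $v\in L$ occurs in $u^\omega$ at offset $i$. For $1\leq k\leq\ell$, let $T_k$ be the set of all $t\geq1$ such that $td\geq k$ and some infinite path from $k\bmod d$ has all its partial sums at least $k-td$. Cutting (7) at the first $t$ with $|v_1\cdots v_t|>|w|$ gives

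$$\mathrm{Sol}(\{u\},L)=\bigcup_{k=1}^{\ell}\ \bigcup_{t\in T_k}L^{t-1}\,(Lz_k^{-1}).$$

Each $T_k$ is upward closed. The inner union is therefore either empty or equal to $L^{\min T_k-1}L^*(Lz_k^{-1})$. It remains to decide whether $T_k$ is empty and, if it is not, to compute its minimum.

Take an infinite path whose partial sums are at least $-B$, and consider the first cycle that it closes. If this cycle has negative weight, delete it and repeat. Deletions preserve the lower bound. They cannot go on forever, since otherwise the partial sums of the original path would be unbounded below. We thus obtain a path from the same vertex that has at most $d$ edges, has partial sums at least $-B$, and ends with a cycle of nonnegative weight.

Conversely, repeating the final cycle of such a path gives an infinite path with the same lower bound. So $T_k$ can be determined by inspecting the finitely many paths with at most $d$ edges. ∎

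## 8 Future Work

For regular constants, the greatest solution of $XK\subseteq LX$ is regular, and inclusion of a context-free language in it is decidable. We have shown that it nevertheless cannot be constructed, even for finite $L$ and a fixed $K$ with two words.

Two restrictions are not covered by our results. The first is $K=L$, which gives the one-sided version $XL\subseteq LX$ of Conway's commutation equation. Theorem 6.3 handles $K\subseteq L$, but allowing the attacker to play all words of $L$ invalidates the encoding of Section 3. The second concerns lengths. The greatest solution is computable when all words of $L$ are shorter than all words of $K$ [10], whereas $L_M$ contains words whose length grows with $M$. It would be interesting to know how far the lengths in $L$ may exceed those in $K$ before computability is lost.

## References

[1] S. Almagor, U. Boker, P. Hofman, and P. Totzke. 2020. Parametrized Universality Problems for One-Counter Nets. In *Proc. CONCUR 2020*. arXiv:2005.03435.

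[2] S. Almagor, U. Boker, and O. Kupferman. 2011. What's Decidable about Weighted Automata? In *Proc. ATVA 2011*, LNCS 6996. Springer.

[3] P. Bouyer, U. Fahrenberg, K. G. Larsen, N. Markey, and J. Srba. 2008. Infinite Runs in Weighted Timed Automata with Energy Constraints. In *Proc. FORMATS 2008*, LNCS 5215. Springer.

[4] J. H. Conway. 1971. *Regular Algebra and Finite Machines*. Chapman and Hall.

[5] A. Degorre, L. Doyen, R. Gentilini, J.-F. Raskin, and S. Toruńczyk. 2010. Energy and Mean-Payoff Games with Imperfect Information. In *Proc. CSL 2010*, LNCS 6247. Springer.

[6] M. Kunc. 2005. Regular Solutions of Language Inequalities and Well Quasi-orders. *Theoretical Computer Science* 348, 277–293. Conference version in *Proc. ICALP 2004*.

[7] M. Kunc. 2005. On Language Inequalities $XK\subseteq LX$. In *Proc. DLT 2005*, LNCS 3572. Springer.

[8] M. Kunc. 2007. The Power of Commuting with Finite Sets of Words. *Theory of Computing Systems* 40, 521–551.

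[9] M. Kunc and A. Okhotin. 2021. Language Equations. In *Handbook of Automata Theory*, Vol. I, J.-É. Pin (Ed.). EMS Press.

[10] O. Ly and Z. Wu. 2014. On Effective Construction of the Greatest Solution of Language Inequality $XA\subseteq BX$. *Theoretical Computer Science* 528, 12–31.

[11] M. L. Minsky. 1967. *Computation: Finite and Infinite Machines*. Prentice-Hall.
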